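\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\fr{\mathrm{fr}}
\newcommand\ArGp{{\cong_{\mathsf{ArGp}}}}
\newcommand\Top{{\cong^*_{3,1}}}
\newcommand\jump{{=^+_\R}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

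\begin{document}

\title{Rigidity results for countable groups of translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Borel complexity of classifying countable subgroups of $\R^n$, and countable subsets of a Polish group up to translation. These problems lie between the first two Friedman--Stanley jumps. We prove that classifying countable subgroups of $\R^n$ up to topological isomorphism becomes strictly harder as $n$ grows; the case $n=1$ is the isomorphism problem for Archimedean groups. Then we prove a superrigidity theorem for all uncountable Polish groups: a Borel reduction between the translation relations of $G$ and $H$, on sets with trivial stabilizer, yields a continuous homomorphism $G\to H$ with discrete kernel. When stabilizers are allowed, we determine Borel reducibility completely for a class of groups which includes all connected Lie groups. As a result, the varieties of groups, ordered by inclusion, embed into the Borel degrees. The abelian variety corresponds exactly to the isomorphism of Archimedean groups, and the variety of all groups to the largest potentially $\boldsymbol{\Sigma}^0_4$ isomorphism relation. The proofs use forcing over a model without choice and the Amitsur--Levitzki identity.
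\end{abstract}

\maketitle

\section{Introduction}

By H\"older's theorem, an Archimedean ordered group is the same thing as a group of translations of the line, taken up to a change of scale. The corresponding objects in dimension $n$ are the subgroups of $\R^n$, taken up to the action of $\GL_n(\R)$. Two subgroups lie in the same orbit precisely when they are isomorphic as topological groups, because such an isomorphism extends to the closures and then to a linear map. Equivalently, the two groups of translations are conjugate by a homeomorphism of $\R^n$. We write $\cong_{\R^n}$ for this relation on the nontrivial countable subgroups of $\R^n$.

Classification problems of this kind are compared by Borel reducibility. For equivalence relations $E,F$ on standard Borel spaces, $E\leq_B F$ means that some Borel map $f$ satisfies $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$. We write $<_B$ for strict reducibility and $\sim_B$ for reducibility in both directions. The Friedman--Stanley jumps $\jump$ and $=^{++}_\R$ are equality of countable sets of reals and equality of countable sets of such sets \cite{FS89}. Between them Hjorth, Kechris and Louveau \cite{HKL98} found two relations
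\[
\jump<_B{\cong^*_{3,0}}<_B\Top<_B{=^{++}_\R},
\]
and proved that $\Top$ is the largest potentially $\boldsymbol{\Sigma}^0_4$ isomorphism relation.

Calderoni, Marker, Motto Ros and Shani \cite{CMMS} discovered that this interval contains a classical problem. They showed that the isomorphism relation $\ArGp$ on countable Archimedean groups satisfies $\jump<_B\ArGp\leq_B\Top$ and is not reducible to $\cong^*_{3,0}$. They left its exact degree open, and asked whether $\Top\leq_B\ArGp$. Later Shani \cite{Sha26} gave a shorter proof that $\ArGp\not\leq_B\jump$, and Poulin \cite{Pou} obtained lower bounds for groups of finite rank. The irreducibility arguments of \cite{CMMS,Sha26} above $\jump$ distinguish invariants by their set-theoretic shape. In this paper we show that, among problems whose invariants have the same shape, Borel reducibility detects dimension, group topology and group laws.

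\begin{thm}[Section~\ref{sec:linear}]\label{thm:linear}
The complexity of classifying countable subgroups of $\R^n$ increases strictly with $n$:
\[
\ArGp\sim_B{\cong_{\R}}<_B{\cong_{\R^2}}<_B{\cong_{\R^3}}<_B\dots<_B\Top.
\]
\end{thm}

In particular, the question above has a negative answer. Theorem~\ref{thm:linear} is the counterpart for $\R^n$ of the theorem of Hjorth \cite{Hjo99} and Thomas \cite{Tho03} on subgroups of $\Q^n$. That theorem rests on ergodic theory. Here the obstruction is algebraic: $n\times n$ matrices satisfy a polynomial identity which larger matrices do not.

The same method applies to arbitrary Polish groups. Let $E_G$ be the relation on nonempty countable subsets of a Polish group $G$ given by
\[
A\mathrel{E_G}B\iff \exists g\in G\ (gA=B).
\]
Let $E^\fr_G$ be its \emph{free part}, that is, its restriction to the sets with trivial stabilizer. For uncountable $G$ we will see that $\jump<_BE^\fr_G\leq_BE_G\leq_B\Top$.

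\begin{thm}[Section~\ref{sec:free}]\label{thm:free}
Let $G$ and $H$ be uncountable Polish groups. If $E^\fr_G\leq_BE^\fr_H$, then there is a continuous homomorphism $G\to H$ with discrete kernel. Thus, if $G$ has no nontrivial discrete normal subgroup, then $E^\fr_G\leq_BE^\fr_H$ if and only if there is a continuous injective homomorphism $G\to H$.
\end{thm}

For instance, a connected Lie group with trivial center is determined up to isomorphism, among such groups, by the Borel degree of $E^\fr_G$. Comparable statements for countable groups come from the superrigidity theorems of Zimmer and Popa (see \cite{AK00,Tho09}) and need hypotheses such as property~(T). They fail for countable abelian groups, whose Borel actions are all hyperfinite \cite{GJ15}. Theorem~\ref{thm:free} needs nothing beyond uncountability.

Once stabilizers are allowed, the topology is forgotten and the laws of the group take over. A \emph{law} of $G$ is a group word $w(x_1,\dots,x_k)$ which equals $1$ on all of $G^k$. We say that a Polish group $G$ \emph{has global laws} if every word which equals $1$ on a nonempty open subset of $G^k$ is a law. Examples are connected Lie groups, powers $K^\N$ of Polish groups, and $S_\infty$. We call $G$ a \emph{Borel subquotient} of $H$, in symbols $G\preceq H$, if some homomorphism from a subgroup of $H$ onto $G$ has a Borel right inverse $G\to H$.

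\begin{thm}[Section~\ref{sec:laws}]\label{thm:laws}
Let $G$ be a nontrivial Polish group with global laws, and let $H$ be any Polish group. Then
\[
E_G\leq_BE_H\iff G\preceq H.
\]
If $H$ also has global laws, this happens if and only if every law of $H$ is a law of $G$.
\end{thm}

This places Archimedean groups at a precise point of a large scale of degrees. Recall that a \emph{variety} is the class of all groups satisfying a given set of laws.

\begin{thm}[Section~\ref{sec:laws}]\label{thm:varieties}
One can assign a Borel equivalence relation $E_{\mathfrak V}$ to each variety of groups $\mathfrak V$ so that
\[
E_{\mathfrak V}\leq_BE_{\mathfrak W}\iff\mathfrak V\subset\mathfrak W,
\]
and $E_G\sim_BE_{\mathfrak V}$ whenever $G$ is a nontrivial Polish group with global laws which generates $\mathfrak V$. The trivial variety, the variety of abelian groups and the variety of all groups receive the degrees of $\jump$, $\ArGp$ and $\Top$, respectively.
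\end{thm}

There are continuum many varieties \cite{Ols70}. For a nontrivial connected Lie group $G$ we get that $E_G\sim_B\ArGp$ exactly when $G$ is abelian, and $E_G\sim_B\Top$ exactly when $G$ is not solvable. The top degree is also attained by a problem of elementary geometry.

\begin{thm}[Section~\ref{sec:laws}]\label{thm:congruence}
Congruence of countable subsets of $\R^n$ with at least two points is Borel bi-reducible with $\Top$ if and only if $n\geq3$.
\end{thm}

Our starting point is Shani's translation of Borel reductions into definability in models of $\mathsf{ZF}$ \cite{Sha21}, together with the idea from \cite{CMMS} of adding a generic invariant to such a model without adding reals. Shani \cite{Sha22} also used symmetric models to relate the $\Gamma$-jumps of Clemens and Coskey to homomorphisms between countable groups; this is the closest precedent we know for Theorems~\ref{thm:free} and~\ref{thm:laws}. The main new ingredient is a gluing lemma (Lemma~\ref{lem:gluing}), which makes the cocycle of a reduction behave like a homomorphism on a prescribed finite piece of an orbit.

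\section{Preliminary results}

Nonempty countable sets are coded by sequences enumerating them. We describe reductions by their effect on sets; in each case an enumeration of the output is obtained in a Borel way from an enumeration of the input. Points of Polish spaces, and finite tuples of points, are coded by reals. The definitions of $E_G$ and $\preceq$ make sense for all standard Borel groups.

\subsection{Complete invariants}\label{sec:invariants}

We extend the invariants of \cite[Section~3.3]{CMMS}. A \emph{frame} of a nonempty set $A\subset G$ is an element $\mathbf u\in A$, and we put $A/\mathbf u=\mathbf u^{-1}A$. A \emph{frame} of a nontrivial subgroup $A\leq\R^n$ is an ordered basis $\mathbf u=(u_1,\dots,u_k)$ of its real span which consists of elements of $A$, and we put
\[
A/\mathbf u=\set{(r_1,\dots,r_k,0,\dots,0)\in\R^n}{r_1u_1+\dots+r_ku_k\in A}.
\]
In both cases let
\[
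I(A)=\set{A/\mathbf u}{\mathbf u\text{ is a frame of }A}.
\]
Clearly $I(gA)=I(A)$ for every $g$ in the acting group. Also $A/\mathbf u=g^{-1}A$, where $g$ is $\mathbf u$ in the first case, and is obtained by completing $\mathbf u$ with standard basis vectors in the second. So $I$ is a complete invariant and our relations are Borel. Moreover:

\begin{fact}\label{fact:inv}
If $I(A)=I(B)$, then every transitive model of $\mathsf{ZF}$ containing $A$, $B$ and a code for the acting group contains a group element $g$ with $gA=B$.
\end{fact}

The relation $\Top$ is equality, in the codes, of the following invariants (see \cite{HKL98} and \cite[Section~3.2]{CMMS}). They are the pairs $(\mathcal A,R)$, where $\mathcal A$ is a countable set of countable sets of reals, $S$ is the set of reals in its transitive closure, and $R\subset\mathcal A\times\mathcal A\times S$ satisfies:
\begin{itemize}
\item for all $B,B'\in\mathcal A$ there is $r$ with $R(B,B',r)$;
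\item for all $B$ and $r$ there is at most one $B'$ with $R(B,B',r)$.
\end{itemize}

\begin{prop}\label{prop:upper}
The relations $E_G$ and $\cong_{\R^n}$ are Borel reducible to $\Top$.
\end{prop}

\begin{proof}
Given $A$, let $\mathcal A=\set{B^{<\N}}{B\in I(A)}$. Let $R(B^{<\N},C^{<\N},\mathbf u)$ hold when $\mathbf u$ is a frame of $B$ and $C=B/\mathbf u$. Since $I(B)=I(A)$ for all $B\in I(A)$, this is an invariant for $\Top$. It determines and is determined by $I(A)$.
\end{proof}

\subsection{Independent Cantor sets}

We will repeatedly use Mycielski's theorem.

\begin{fact}[{See \cite[Theorem~19.1]{Kec95}}]\label{fact:myc}
Let $Z$ be a nonempty perfect Polish space and let $C_j\subset Z^{k_j}$, $j\in\N$, be comeager. There is a Cantor set $P\subset Z$ such that, for every $j$, all injective $k_j$-tuples from $P$ lie in $C_j$.
\end{fact}

\begin{lemma}\label{lem:labels}
\begin{enumerate}
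\item $\jump\leq_BE^\fr_K$ for every uncountable Polish group $K$.
\item Let $G$ be a standard Borel group and $L$ a standard Borel space of labels. The relation of lying in the same $G$-orbit, on nonempty countable subsets of $G\times L$, is Borel reducible to $E_{G\times\R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an equation $a^{-1}b=c^{-1}d$ in $K$, where $\{a,b\}$ and $\{c,d\}$ are different two-element sets. Some point occurs in it exactly once, and so is a continuous function of the others. As $K$ is perfect, Fact~\ref{fact:myc} gives a Cantor set $P\subset K$ containing no solution. Suppose that $A\subset P$ has at least three points and $gA\subset P$. Then $g$ preserves every two-element subset of $A$, so it fixes a point, and $g=1$.

For (1), identify $\R\times\{0,1,2\}$ with $P$ and send $A\subset\R$ to $A\times\{0,1,2\}$. For (2), take $K=\R$, embed $L\times\{0,1,2\}$ into $P$, and send $A\subset G\times L$ to $A\times\{0,1,2\}$. A translation between two such sets has trivial second coordinate.
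\end{proof}

A connected Lie group has global laws because word maps are real analytic. So does $K^\N$, because a basic open set leaves some coordinate unrestricted. So does $S_\infty$, because a generic tuple of permutations is free \cite{Dix90}. A nontrivial group with global laws is not discrete, so it is uncountable.

\begin{lemma}\label{lem:freeset}
If $H$ is nontrivial and has global laws, there is a Cantor set $P\subset H$ such that every word which equals $1$ at an injective tuple from $P$ is a law of $H$.
\end{lemma}

\begin{proof}
If $w$ is not a law, then $\{w\neq1\}$ is open and dense. Apply Fact~\ref{fact:myc}.
\end{proof}

\section{Bounds for $E_G$}

Here we construct the reductions needed later. Notice that $G\preceq H$ if and only if there is a Borel map $\phi\colon G\to H$ such that, for all words $w$ and all $g_1,\dots,g_k\in G$,
\begin{equation}\label{eq:subquotient}
w(\phi(g_1),\dots,\phi(g_k))=1\implies w(g_1,\dots,g_k)=1.
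\end{equation}
Indeed, this says that $\phi(g)\mapsto g$ extends to a homomorphism $\pi\colon\langle\phi(G)\rangle\to G$. It is enough to check \eqref{eq:subquotient} for distinct $g_1,\dots,g_k$. The next proof adapts the familiar lifting of shift actions along quotient maps \cite{DJK94}.

\begin{prop}\label{prop:subquotient}
If $G\preceq H$ are standard Borel groups, then $E_G\leq_BE_H$.
\end{prop}

\begin{proof}
Fix $\phi$ and $\pi$ as above. Translating by the first element of the enumeration, we may restrict attention to sets $A\subset G$ containing $1$. Let
\[
\Lambda_A=\langle\phi(\langle A\rangle)\rangle,\qquad A^*=\Lambda_A\cap\pi^{-1}(A),
\]
so that $A^*$ is countable and $\pi(A^*)=A$. If $B=gA$, then $g\in B$ and $g^{-1}\in A$, so $g\in\langle A\rangle=\langle B\rangle$. Hence $\phi(g)\in\Lambda_A=\Lambda_B$ and $B^*=\phi(g)A^*$. Conversely, if $B^*=hA^*$, then $h$ is in the domain of $\pi$ and $B=\pi(h)A$.
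\end{proof}

\begin{cor}\label{cor:variety}
Suppose that $H$ has global laws. A standard Borel group $G$ satisfies $G\preceq H$ if and only if every law of $H$ is a law of $G$.
\end{cor}

\begin{proof}
Laws pass to subquotients. For the converse we may assume that $H$ is nontrivial. Any Borel injection of $G$ into the set $P$ of Lemma~\ref{lem:freeset} then satisfies \eqref{eq:subquotient}.
\end{proof}

\subsection{Archimedean groups}

By H\"older's theorem and Hion's lemma we have $\ArGp\sim_B{\cong_\R}$; see \cite[Section~3]{CMMS}. For the next result we use groups spanned by monomials, as in \cite[Section~4]{CMMS}.

\begin{prop}\label{prop:argp}
$\ArGp\sim_BE_\R$, and $E_G\leq_B\ArGp$ for every abelian standard Borel group $G$.
\end{prop}

\begin{proof}
The map $A\mapsto\set{\log a}{a\in A,\ a>0}$ reduces $\cong_\R$ to $E_\R$.

For the other assertions, take a Cantor set $P$ of algebraically independent positive reals. It freely generates a $\sigma$-compact free abelian group $\Delta$ under multiplication. If $G$ is abelian, any Borel injection $G\to P$ witnesses $G\preceq\Delta$. So it suffices to reduce $E_\Delta$ to $\cong_\R$.

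Send $A\subset\Delta$ to the additive group $\Z A$ which it generates. Translates go to linearly equivalent groups. Conversely, suppose that $\mu\,\Z A=\Z B$, where we may take $\mu>0$. Then $\mu$ and $\mu^{-1}$ belong to the Laurent polynomial ring $\Z\Delta$, whose units are $\pm\Delta$. Thus $\mu\in\Delta$. Since $\Z A\cap\Delta=A$ and $\Z B\cap\Delta=B$, we get $\mu A=B$.
\end{proof}

\subsection{Free groups}

Call a Cantor subset of a group \emph{free} if it freely generates a free group. The following proof is modeled on that of the Feldman--Moore theorem \cite{FM77}.

\begin{prop}\label{prop:top}
If $P$ is a free Cantor set in a Polish group $H$, then $E_{\langle P\rangle}\sim_BE_H\sim_B\Top$.
\end{prop}

\begin{proof}
Let $F$ be the free group on the set $\R^3$, with its standard Borel structure. Any Borel injection into $P$ witnesses $F\times\R\preceq\langle P\rangle$. By Lemma~\ref{lem:labels}(2) and Propositions~\ref{prop:upper} and~\ref{prop:subquotient}, it is enough to code each invariant $(\mathcal A,R)$ for $\Top$ by a labeled subset of $F$, up to translation. The empty invariant can be given a label of its own, so assume $\mathcal A\neq\emptyset$.

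For $(r,r',s)\in S^3$, consider the pairs $(B,B')$ such that $R(B,B',r)$, $R(B',B,r')$ and $s\in B\setminus B'$. They form a partial injection of $\mathcal A$ with disjoint domain and range. Let $(r,r',s)$ act as the involution which swaps these pairs and fixes everything else. Any two distinct members of $\mathcal A$ are swapped by one of these involutions. So the countable group $\Gamma=\langle S^3\rangle\leq F$ acts transitively on $\mathcal A$; we write this action on the right.

Choose $B_0\in\mathcal A$. Give each $\gamma\in\Gamma$ the following labels: a fixed symbol $*$, every real $s\in B_0\gamma$, and every pair $(\delta,r)\in\Gamma\times S$ with $R(B_0\gamma,B_0\gamma\delta,r)$. Replacing $B_0$ by $B_0\gamma_0$ translates this labeled set on the left by $\gamma_0^{-1}$. Conversely, any left translate of it determines $(\mathcal A,R)$. The members of $\mathcal A$ are the sets of real labels of its points, and $R$ is read off from the labels of the third kind.
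\end{proof}

\section{A generic configuration}\label{sec:forcing}

This section contains the machinery common to all our irreducibility results. The plan is as follows. We add a generic set $A$ to a model $W$ of $\mathsf{ZF}$, without adding reals and so that every translate of $A$ is again generic. A Borel reduction then yields a definable injection $\beta$ from a part of the orbit of $A$ into a single orbit of the target group. Thus $\beta(A)=h\beta(g^{-1}A)$, where $h$ depends on both $g$ and $A$. The conditions of our forcing are so sparse that many translates of them can be imposed at once. This removes the dependence on $A$ at finitely many prescribed places, and algebraic relations in the target can then be pulled back.

\subsection{Background}

We refer to \cite{Jec03} for forcing. We write $V(J)$ for the least transitive model of $\mathsf{ZF}$ containing $V$ and $J$. A complete classification by hereditarily countable sets is \emph{absolute} if it is given by a formula which defines a complete classification in all extensions of $V$ satisfying $\mathsf{ZF}$, and whose values do not depend on the model in which they are computed. The classifications $I$ of Section~\ref{sec:invariants} are absolute.

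\begin{thm}[Shani {\cite[Lemma~3.6]{Sha21}}; see also {\cite[Section~4.1]{CMMS}}]\label{thm:shani}
Let $f$ be a Borel reduction between Borel equivalence relations with absolute classifications $x\mapsto J_x$ and $y\mapsto J'_y$. If $x$ is a point of the domain of $f$ in a generic extension of $V$, then $V(J_x)=V(J'_{f(x)})$, and $J'_{f(x)}$ is definable in this model from $J_x$ and parameters in $V$.
\end{thm}

Let $z$ be a real coding the groups and the reduction under consideration. Our hypotheses will be $\Pi^1_1(z)$ and our conclusions $\Sigma^1_2(z)$. By Shoenfield absoluteness we may assume that $V=L[z]$, and it suffices to verify the conclusions in some generic extension of $V$.

Let $\langle\mathbf c_n:n\in\N\rangle$ be generic over $V$ for the finite support power of Cohen forcing, and put
\[
\mathcal R=\bigcup_n\R\cap V[\mathbf c_0,\dots,\mathbf c_n],\qquad W=L(\mathcal R).
\]
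A \emph{small model} is a model $V[x]$ with $x\in\mathcal R$. The small models form a directed family of inner models of $W$.

\begin{lemma}\label{lem:W}
Let $M$ be a small model.
\begin{enumerate}
\item Every member of $\mathcal R$ lies in $M[c]$ for some $c\in\mathcal R$ which is Cohen over $M$.
\item For each formula $\psi$ there is a formula $\psi^*$, not depending on $M$, such that $W\models\psi(v)\iff M\models\psi^*(v)$ for all $v\in M$.
\item A real which is definable in $W$ from parameters in $M$ lies in $M$. Moreover $\R\cap W=\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all large $n$, the model $M$ is intermediate between $V$ and $V[\mathbf c_0,\dots,\mathbf c_{n-1}]$, so the latter is an extension of $M$ by a countable, possibly trivial, poset. Therefore $V[\mathbf c_0,\dots,\mathbf c_n]=M[c]$ for a Cohen real $c$ over $M$. This gives (1).

The sequence $\langle c,\mathbf c_{n+1},\mathbf c_{n+2},\dots\rangle$ is generic over $M$ and produces the same set $\mathcal R$. Changing finitely many bits of this sequence does not change $\mathcal R$. Hence a statement about $v\in M$ and $\mathcal R$ holds in $L(\mathcal R)$ if and only if the trivial condition forces this over $M$. This gives (2), even with $\mathcal R$ as an extra parameter. Part (3) follows, since every set in $L(\mathcal R)$ is definable there from $\mathcal R$, a member of $\mathcal R$, and ordinals.
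\end{proof}

From now on, a point of a Polish space coded in a small model $K$ is called \emph{generic over $K$} if it belongs to $W$ and to every dense open set coded in $K$. We use the following standard facts without comment.
\begin{itemize}
\item Generic points are dense. A Borel set coded in $K$ is comeager if it contains all of them, and is nonmeager if it contains one.
\item Homeomorphisms coded in $K$ preserve genericity. A pair $(u,u')$ is generic over $K$ if and only if $u$ is generic over $K$ and $u'$ is generic over $K[u]$.
\item If $K\subset K'$ and $u$ is generic over $K'$, then $K[u]\cap K'=K$.
\item Every name in $K$ for a real in $K[u]$ is evaluated by a Borel function of $u$ coded in $K$.
\end{itemize}

\begin{lemma}\label{lem:unif}
Let $M$ be small, let $Y$ be a Polish space coded in $M$, and let $\psi$ be a formula with parameters in $M$. Suppose that for every $u\in Y$ generic over $M$ there is a real $r\in W$ with $W\models\psi(u,r)$. Then there is a Borel function $F$ on $Y\times2^\N$, coded in $M$, such that $W\models\psi(u,F(u,c))$ whenever $(u,c)$ is generic over $M$.
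\end{lemma}

\begin{proof}
Fix a generic $u$. By Lemma~\ref{lem:W}, there is a Cohen real $c$ over $M[u]$ such that $M[u,c]\models\exists r\in\R\,\psi^*(u,r)$. By homogeneity, this is forced over $M[u]$ by the trivial condition. As generic points $u$ are dense, the statement is forced over $M$ by the two-step forcing. The maximum principle in $M$ gives a name for a witness. Let $F$ evaluate this name.
\end{proof}

\subsection{The forcing}

We treat two cases together.
\begin{itemize}
\item In the \emph{set case}, $G$ is an uncountable Polish group acting on $X=G$ by left translation. A \emph{configuration} is a subset of $X$, ``finitely generated'' means finite, and $a\vee b=a\cup b$.
\item In the \emph{linear case}, $G=\GL_m(\R)$ acts on $X=\R^m$. A \emph{configuration} is a subgroup of $X$, and $a\vee b=a+b$.
\end{itemize}

\begin{defn}
In $W$, let $\PP$ consist of the pairs $(M,a)$, where $M$ is a small model and $a\subset X\cap M$ is a finitely generated configuration. Set
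\[
(K,b)\leq(M,a)\iff M\subset K\text{ and }b\cap M=a.
\]
We call $M$ the \emph{model} of the condition $(M,a)$. Formally it is represented by its set of reals, so that $\PP$ is a set, definable in $W$ from $z$.
\end{defn}

A \emph{generic configuration} $A$ is the union of the second coordinates of a $\PP$-generic filter over $W$. We say that $A$ \emph{satisfies} $(M,a)$ if $A\cap M=a$. The filter consists exactly of the conditions satisfied by $A$. For $g\in G\cap W$, the map $(M,a)\mapsto(M,ga)$ is an automorphism of the dense open set of conditions with $g\in M$. Hence $gA$ is a generic configuration too, and $W[gA]=W[A]$.

Given $(M,a)$ and $y\in(X\cap W)\setminus M$, we can extend $(M,a)$ to the model $M[y]$ either by keeping $a$ or by adding $y$ as a generator. It follows that $A\notin W$, and in particular that $A$ is infinite. In the set case, the second extension forces $y\in A$ and $gy\notin A$ for all $g\neq1$ in $G\cap M$. Since the stabilizer of $A$ is contained in $AA^{-1}\subset W$, it is trivial.

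\begin{lemma}\label{lem:amalg}
Let $(u_1,\dots,u_l)$ be generic over $M$, and suppose that $(M[u_j],a_j)\leq(M,a)$ for each $j$. Then $(M[u_1,\dots,u_l],\bigvee_ja_j)$ extends all of these conditions.
\end{lemma}

\begin{proof}
In the set case, $a_j\cap M[u_i]=a_j\cap M=a$ for $j\neq i$. In the linear case, suppose that $\sum_jy_j\in M[u_i]$ with $y_j\in a_j$. For $j\neq i$ we get $y_j\in M[u_j]\cap M[(u_k)_{k\neq j}]=M$, so $y_j\in a$. Thus the sum lies in $a_i$.
\end{proof}

The next argument is the one behind the balanced conditions of Larson and Zapletal \cite{LZ20}. In our forcing it applies to every condition.

\begin{lemma}\label{lem:decide}
A condition $(M,a)$ decides every sentence of the forcing language whose names are definable in $W$ from parameters in $M$. Consequently, $\PP$ adds no reals.
\end{lemma}

\begin{proof}
Suppose that two extensions of $(M,a)$ decide such a sentence in opposite ways. A condition $(V[x],b)$ is coded by $x$ and a finite generating set of $b$, and it can be extended to any larger small model without changing $b$. Let $(c_0,c_1)$ be generic over $M$. By Lemma~\ref{lem:unif}, with $Y$ a point, we can find two such extensions with models $M[c_0]$ and $M[c_1]$. They are compatible by Lemma~\ref{lem:amalg}, a contradiction.

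Every name for a real is definable in $W$ from ordinals and a real $x$. The conditions whose model contains $x$ are dense, and each of them decides all the bits of that name.
\end{proof}

\subsection{From reductions to cocycles}\label{sec:cocycle}

For the rest of this section, fix a Borel reduction $f$ from $E^\fr_G$ in the set case, or from $\cong_{\R^m}$ in the linear case. Its \emph{target} is either $E_H$ or $E^\fr_H$ for a Polish group $H$, or else $\cong_{\R^n}$, in which case $H=\GL_n(\R)$. Accordingly, a \emph{target object} is a nonempty subset of $H$, a nonempty subset with trivial stabilizer, or a nontrivial subgroup of $\R^n$. It need not be countable.

\begin{lemma}\label{lem:beta}
There are a condition $p=(M,a)$ and a definition of a function $\beta$, with parameters in $M$, such that the following hold whenever $A$ is a generic configuration satisfying $p$ and $\beta$ is computed in $W[A]$.
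\begin{enumerate}
\item $\beta(A)$ is a target object, $\beta(A)\subset W$, and $\beta(A)\notin W$.
\item If $g\in G\cap W$ and $gA$ satisfies $p$, then $\beta(A)=h\beta(gA)$ for some $h\in H\cap W$.
\item If $g\in G\cap W$, $gA$ satisfies $p$, and $\beta(gA)=\beta(A)$, then $gA=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic configuration $A$, and an enumeration $x$ of it, in a generic extension of $V$. Let $J$ be the invariant of the set enumerated by $f(x)$. By Theorem~\ref{thm:shani} we have $V(J)=V(I(A))\subset W[A]$, and $J=\Phi(I(A))$ for a function $\Phi$ definable in $W[A]$ from parameters in $V$.

Pick $B\in J$. It is a target object and $I(B)=J$. Since $W[A]=L(\mathcal R,A)$, and $\mathcal R$ is the set of reals of this model, $B=\beta(A)$ for a function $\beta$ definable there from ordinals and a real. Also $I(A)\in V(J)\subset L(\mathcal R,B)$, and $A$ is a translate of a member of $I(A)$ by an element of $G\cap W$. So $A\in L(\mathcal R,B)$. Hence $A=\alpha(B)$ for another function $\alpha$ definable from ordinals and a real.

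Choose a condition $p$ whose model contains all these parameters and which forces that $\beta(\dot A)$ is a target object and
\[
I(\beta(\dot A))=\Phi(I(\dot A)),\qquad\alpha(\beta(\dot A))=\dot A,\qquad\dot A\in L(\R,\beta(\dot A)).
\]
Now let $A$ be any generic configuration satisfying $p$. Part (1) holds because no reals are added and $A\notin W$. If $gA$ also satisfies $p$, then the displayed statements hold of both $A$ and $gA$ in the single model $W[A]=W[gA]$. As $I(gA)=I(A)$, the first gives (2) by Fact~\ref{fact:inv}. The second gives (3).
\end{proof}

Fix such $p=(M,a)$ and $\beta$. For $g\in G$ generic over $M$, define
\[
p_g=(M[g],\,a\vee ga).
\]
We have $gy\notin M$ for all $y\in X\cap M$, except for $y=0$ in the linear case. Therefore $p_g\leq p$. If $A$ satisfies $p_g$, then $g^{-1}A$ satisfies $p_{g^{-1}}$, and hence $p$. By Lemma~\ref{lem:beta}(2), some extension of $p_g$ forces $\beta(\dot A)=h\beta(g^{-1}\dot A)$ for a particular $h\in H\cap W$.

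Lemma~\ref{lem:unif} now gives a Borel function $h\colon G\times2^\N\to H$ coded in $M$, and for each $(g,c)$ generic over $M$ a condition $q(g,c)\leq p_g$ with model $M[g,c]$, such that
\begin{equation}\label{eq:edge}
q(g,c)\Vdash\beta(\dot A)=h(g,c)\,\beta(g^{-1}\dot A).
\end{equation}
To pass from $A$ to $t^{-1}A$ we will go through a generic midpoint $g^{-1}A$. This keeps the conditions used for different steps from interfering. So let $Z=G\times2^\N\times2^\N$, and define a Borel function $\lambda\colon G\times Z\to H$, coded in $M$, by
\[
\lambda(t,(g,c,c'))=h(g,c)\,h(t^{-1}g,c')^{-1}.
\]

\subsection{Gluing conditions}

Let $\bar t=(t_1,\dots,t_k)\in G^k$ be generic over $M$. Call a small model $K\supset M$ \emph{transverse} if $\bar t$ is generic over $K$.

\begin{defn}
A nonempty finite set $T\subset\langle\bar t\rangle$ is \emph{independent} if, for all transverse models $K\subset K'$ and all finitely generated configurations $b_\gamma\subset K'$, $\gamma\in T$, we have:
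\begin{enumerate}
\item[(I1)] $\delta^{-1}\big(\bigvee_{\gamma}\gamma b_\gamma\big)\cap K'=b_\delta$ for each $\delta\in T$;
\item[(I2)] $\big(\bigvee_\gamma\gamma b_\gamma\big)\cap K[\bar t]=\bigvee_\gamma\gamma(b_\gamma\cap K)$.
\end{enumerate}
\end{defn}

\begin{lemma}[Gluing Lemma]\label{lem:gluing}
Let $T\subset\langle\bar t\rangle$ be independent, let $(\zeta_1,\dots,\zeta_k,c)\in Z^k\times2^\N$ be generic over $M[\bar t]$, and put $\lambda_i=\lambda(t_i,\zeta_i)$. For each $\gamma\in T$, let $r_\gamma\leq p$ be any condition with model $M[c]$. Then there is a generic configuration $A$ such that:
\begin{enumerate}
\item $\gamma^{-1}A$ satisfies $r_\gamma$ for every $\gamma\in T$;
\item $\beta(\gamma^{-1}A)=\lambda_i\,\beta((\gamma t_i)^{-1}A)$ whenever $\gamma,\gamma t_i\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For conditions $(K,b_\gamma)$, $\gamma\in T$, with a common transverse model, write
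\[
\bigoplus_\gamma(K,b_\gamma)=\Big(K[\bar t],\ \bigvee_\gamma\gamma b_\gamma\Big).
\]
By (I1), if $A$ satisfies this sum, then $\gamma^{-1}A$ satisfies the summand at $\gamma$. By (I2), extending all the summands, to a common transverse model, extends the sum. Let $s=\bigoplus_\gamma p$ and $s^*_0=\bigoplus_\gamma r_\gamma$. Then $s_0^*\leq s$, and their models are $M[\bar t,c]$ and $M[\bar t]$.

Fix $1\leq i\leq k$. Write $\zeta_i=(g_i,c_i,c'_i)$ and $g'_i=t_i^{-1}g_i$, and let $T_i=\set{\gamma\in T}{\gamma t_i\in T}$. The models $M[g_i,c_i]$ and $M[g'_i,c'_i]$ are transverse, and $M[\bar t,g_i]=M[\bar t,g'_i]$. Consider the condition
\[
s_i=\Big(M[\bar t,g_i],\ \bigvee_{\gamma\in T}\gamma a\ \vee\bigvee_{\gamma\in T_i}\gamma g_ia\Big).
\]
Since $\gamma g_i=(\gamma t_i)g'_i$, it can be written as a sum in two ways:
\begin{itemize}
\item with summand $p_{g_i}$ at the points of $T_i$, and $(M[g_i],a)$ elsewhere;
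\item with summand $p_{g'_i}$ at the points of $T_it_i$, and $(M[g'_i],a)$ elsewhere.
\end{itemize}
In particular $s_i\leq s$. In the first sum, replace $p_{g_i}$ by $q(g_i,c_i)$ and the other summands by $(M[g_i,c_i],a)$. In the second, replace $p_{g'_i}$ by $q(g'_i,c'_i)$ and the other summands by $(M[g'_i,c'_i],a)$. We obtain two extensions of $s_i$, with models $M[\bar t,g_i][c_i]$ and $M[\bar t,g_i][c'_i]$. By Lemma~\ref{lem:amalg} they have a common extension $s^*_i$ with model $M[\bar t,\zeta_i]$.

By Lemma~\ref{lem:amalg} again, now over $s$, the conditions $s_0^*,s^*_1,\dots,s^*_k$ have a common extension. Let $A$ satisfy it. Then (1) holds. If $\gamma\in T_i$, then $\gamma^{-1}A$ satisfies $q(g_i,c_i)$ and $(\gamma t_i)^{-1}A$ satisfies $q(g'_i,c'_i)$. So \eqref{eq:edge} gives
\[
\beta(\gamma^{-1}A)=h(g_i,c_i)\,\beta((\gamma g_i)^{-1}A),\qquad
\beta((\gamma t_i)^{-1}A)=h(g'_i,c'_i)\,\beta((\gamma g_i)^{-1}A),
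\]
and (2) follows.
\end{proof}

\section{Subgroups of $\R^n$}\label{sec:linear}

The upper bound on what can be coded in dimension $n$ comes from the following identity.

\begin{thm}[Amitsur--Levitzki \cite{AL50}]\label{thm:AL}
Any real $n\times n$ matrices $\lambda_1,\dots,\lambda_{2n}$ satisfy
\[
\sum_{\sigma\in S_{2n}}\sgn(\sigma)\,\lambda_{\sigma(1)}\cdots\lambda_{\sigma(2n)}=0.
\]
\end{thm}

Fix $n\geq1$, and put $m=n+1$ and $k=2n$. Let $\Sigma$ be the set of all injective finite sequences from $\{1,\dots,k\}$, including the empty one. For $\sigma\in\Sigma$ of length $l$ and matrices $\bar\xi=(\xi_1,\dots,\xi_k)$, write $\xi_\sigma=\xi_{\sigma(1)}\cdots\xi_{\sigma(l)}$. For a family $\vec y=(y_\sigma)_{\sigma\in\Sigma}$ of vectors in $\R^m$, consider the polynomial map
\[
F_{\vec y}(\bar\xi)=\sum_{\sigma\in\Sigma}\xi_\sigma y_\sigma
\]
on $k$-tuples of $m\times m$ matrices. The next lemma is a form of the classical staircase argument.

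\begin{lemma}\label{lem:staircase}
If $F_{\vec y}$ vanishes on a nonmeager set, then $\vec y=0$.
\end{lemma}

\begin{proof}
Being polynomial, $F_{\vec y}$ vanishes identically. Suppose that $\sigma$ has minimal length $l$ with $y_\sigma\neq0$. Set to zero all the variables not occurring in $\sigma$. Only the terms indexed by rearrangements of $\sigma$ remain. If $l=0$, this is already a contradiction.

Otherwise, choose the basis of $\R^m$ so that the last coordinate of $y_\sigma$ is nonzero. Since $l\leq2m-1$, we can substitute for $\xi_{\sigma(1)},\dots,\xi_{\sigma(l)}$ the last $l$ of the matrix units
\[
e_{11},\ e_{12},\ e_{22},\ e_{23},\ \dots,\ e_{m-1,m},\ e_{mm}.
\]
Their product is some $e_{jm}$ in the given order, and is zero in every other order. Thus $e_{jm}y_\sigma=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:linindep}
In the linear case, if $\bar t\in\GL_m(\R)^k$ is generic over a small model $M$, then the matrices $t_\sigma$, $\sigma\in\Sigma$, are distinct and form an independent set.
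\end{lemma}

\begin{proof}
Let $K\subset K'$ be transverse and let $\vec y\in K'$. If $F_{\vec y}(\bar t)=0$, then the zero set of $F_{\vec y}$ contains a point generic over $K'$, so $\vec y=0$ by Lemma~\ref{lem:staircase}. This shows that the $t_\sigma$ are distinct. It also proves (I1): if $t_\tau y=\sum_\sigma t_\sigma y_\sigma$ with $y\in K'$, then $y=y_\tau$.

For (I2) we must show that $F_{\vec y}(\bar t)\in K[\bar t]$ implies $\vec y\in K$. Write $F_{\vec y}(\bar t)=F(\bar t)$ with $F$ a Borel function coded in $K$. As $\bar t$ is generic over $K'$, the set $\{F=F_{\vec y}\}$ is comeager in some nonempty basic open set $U$. Now
\[
\set{\vec v}{F=F_{\vec v}\text{ on a comeager subset of }U}
\]
is a Borel set coded in $K$. By Lemma~\ref{lem:staircase} its only element is $\vec y$. By absoluteness it has an element in $K$, so $\vec y\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
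The inclusion $\R^n\subset\R^{n+1}$ reduces $\cong_{\R^n}$ to $\cong_{\R^{n+1}}$. In view of Proposition~\ref{prop:upper}, it remains to refute the existence of a Borel reduction from $\cong_{\R^{n+1}}$ to $\cong_{\R^n}$. Suppose there is one, and apply Section~\ref{sec:cocycle} in the linear case. Choose $(\bar t,\zeta_1,\dots,\zeta_k,c)$ generic over $M$, let $T=\set{t_\sigma}{\sigma\in\Sigma}$, and let $\lambda_i=\lambda(t_i,\zeta_i)\in\GL_n(\R)$.

By Lemma~\ref{lem:beta}(1), there is $v\in\R^n\cap W$ such that $p$ does not decide whether $v\in\beta(\dot A)$. By Lemma~\ref{lem:unif} we can find such a vector $v$ together with conditions $r^+,r^-\leq p$, both with model $M[c]$, such that
\[
r^+\Vdash v\in\beta(\dot A),\qquad r^-\Vdash v\notin\beta(\dot A).
\]
Put $r_\gamma=r^-$ for $\gamma=t_1t_2\cdots t_k$, and $r_\gamma=r^+$ for all other $\gamma\in T$. By Lemma~\ref{lem:linindep} the Gluing Lemma applies; let $A$ be the resulting configuration.

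By induction on the length of $\sigma\in\Sigma$, we have $\beta(A)=\lambda_\sigma\beta(t_\sigma^{-1}A)$. So for every permutation $\sigma\in S_{2n}$,
\[
\lambda_\sigma v\in\beta(A)\iff v\in\beta(t_\sigma^{-1}A)\iff\sigma\neq\mathrm{id}.
\]
But Theorem~\ref{thm:AL} gives
\[
\lambda_{\mathrm{id}}v=-\sum_{\sigma\neq\mathrm{id}}\sgn(\sigma)\,\lambda_\sigma v,
\]
and $\beta(A)$ is a subgroup of $\R^n$. This is a contradiction.
\end{proof}

\section{Superrigidity for the free part}\label{sec:free}

When the target action is free, the minimal conditions $p_g$ already determine the cocycle. We need one standard fact about Baire category.

\begin{lemma}\label{lem:almosthom}
Let $\rho\colon G\to H$ be a Borel map between Polish groups with $\rho(gk)=\rho(g)\rho(k)$ for comeager many pairs $(g,k)$. Then $\rho$ agrees on a comeager set with a continuous homomorphism.
\end{lemma}

\begin{proof}
Let $D$ be the set of $g$ for which $k\mapsto\rho(gk)\rho(k)^{-1}$ is constant on a comeager set, and call the constant $\pi(g)$. Then $D$ is a subgroup and $\pi$ is a homomorphism on it. By the Kuratowski--Ulam theorem, $\pi$ is defined and equal to $\rho$ on a comeager set. So $D=G$ and $\pi$ is Baire measurable. It is therefore continuous \cite[Theorem~9.10]{Kec95}.
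\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Apply Section~\ref{sec:cocycle} in the set case, with target $E^\fr_H$. Let $g$ be generic over $M$. Since $\beta(\dot A)$ has trivial stabilizer, $p_g$ forces that there is a \emph{unique} $h$ with $\beta(\dot A)=h\beta(g^{-1}\dot A)$. By Lemma~\ref{lem:decide}, $p_g$ decides which basic open sets contain this element. So there is $\rho(g)\in H\cap W$ with
\begin{equation}\label{eq:rho}
p_g\Vdash\beta(\dot A)=\rho(g)\,\beta(g^{-1}\dot A).
\end{equation}
By Lemma~\ref{lem:W}, $\rho(g)$ belongs to $M[g]$ and is defined there from $g$ and parameters in $M$, uniformly in $g$. We may therefore regard $\rho$ as a Borel function coded in $M$.

Let $(g,k)\in G^2$ be generic over $M$. Then $(g,gk)$ is generic too. Let $A$ satisfy
\begin{equation}\label{eq:triangle}
(M[g,k],\ a\cup ga\cup gka).
\end{equation}
Since $gk\notin M[g]$ and $g\notin M[gk]$, this condition extends $p_g$ and $p_{gk}$. Moreover $g^{-1}A$ satisfies $(M[g,k],\,g^{-1}a\cup a\cup ka)$, which extends $p_k$ because $g\notin M[k]$. Three applications of \eqref{eq:rho} give
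\[
\rho(gk)\,\beta((gk)^{-1}A)=\beta(A)=\rho(g)\,\beta(g^{-1}A)=\rho(g)\rho(k)\,\beta((gk)^{-1}A).
\]
Hence $\rho(gk)=\rho(g)\rho(k)$. By Lemma~\ref{lem:almosthom}, applied in $M$, there is a continuous homomorphism $\pi\colon G\to H$ coded in $M$ which agrees with $\rho$ at all generic points.

Suppose that $N=\ker\pi$ is not discrete. Then $N$ is a perfect Polish space coded in $M$. Let $(g,k)\in G\times N$ be generic over $M$. The pair $(gk,k)$ is generic too, so $k$ lies in neither $M[g]$ nor $M[gk]$. Thus again $gk\notin M[g]$ and $g\notin M[gk]$, and \eqref{eq:triangle} extends $p_g$ and $p_{gk}$. Let $A$ satisfy it. As $\pi(g)=\pi(gk)$, we get $\beta(g^{-1}A)=\beta((gk)^{-1}A)$. Both translates satisfy $p$, so they are equal by Lemma~\ref{lem:beta}(3). This is impossible, because $k\neq1$ and $g^{-1}A$ has trivial stabilizer. So $N$ is discrete, and the first assertion follows by absoluteness.

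Finally, if $\pi\colon G\to H$ is a continuous injective homomorphism, then $A\mapsto\pi(A)$ reduces $E^\fr_G$ to $E^\fr_H$. Indeed, any $h$ with $h\pi(A)=\pi(B)$ lies in $\pi(G)$.
\end{proof}

\begin{cor}\label{cor:strict}
For every uncountable Polish group $G$ we have $\jump<_BE^\fr_G$.
\end{cor}

\begin{proof}
Suppose that $E^\fr_G\leq_B\jump$. By Lemma~\ref{lem:labels}(1) and Theorem~\ref{thm:free}, $G$ has homomorphisms with countable kernel into both $(\Z/2\Z)^\N$ and $(\Z/3\Z)^\N$. But $g\mapsto(g^2,g^3)$ injects $G$ into the product of the two kernels, a contradiction.
\end{proof}

\begin{cor}
We have $E^\fr_\R<_BE^\fr_{\R^2}<_B\dots<_B\ArGp$. In particular, the countable Archimedean groups with no nontrivial order automorphism are strictly easier to classify than arbitrary countable Archimedean groups.
\end{cor}

\begin{proof}
A continuous homomorphism $\R^{n+1}\to\R^n$ is linear, so its kernel is not discrete. Now use Theorem~\ref{thm:free} and Proposition~\ref{prop:argp}. The first map in the proof of that proposition sends groups with no nontrivial order automorphism to sets with trivial stabilizer.
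\end{proof}

Theorem~\ref{thm:free} does not say which discrete kernels can occur. Here is the first undecided case.

\begin{question}
Is $E^\fr_\R$ Borel reducible to $E^\fr_{\R/\Z}$?
\end{question}

\section{Laws and varieties}\label{sec:laws}

We now allow stabilizers in the target. Consider the following property of a Polish group $G$:
\begin{itemize}
\item[($\dagger$)] no word takes a constant value other than $1$ on a nonempty open subset of $G^k$.
\end{itemize}
It is absolute, as it can be checked on a countable dense set. Groups with global laws satisfy ($\dagger$). Indeed, if $w$ is constant on $U$, then $w(\bar x)w(\bar y)^{-1}$ equals $1$ on $U\times U$, so it is a law, and hence so is $w$.

\begin{prop}\label{prop:laws}
Let $G$ be an uncountable Polish group satisfying ($\dagger$), let $H$ be a Polish group, and suppose that $E^\fr_G\leq_BE_H$. Let $Z=G\times2^\N\times2^\N$. Then there is a Borel map $\lambda\colon G\times Z\to H$ such that for every word $w$, comeager many tuples $((t_i,\zeta_i))_{i\leq k}$ satisfy
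\begin{equation}\label{eq:laws}
w(\lambda(t_1,\zeta_1),\dots,\lambda(t_k,\zeta_k))=1\implies w(t_1,\dots,t_k)=1.
\end{equation}
\end{prop}

\begin{proof}
Apply Section~\ref{sec:cocycle} in the set case. By absoluteness it suffices to prove \eqref{eq:laws} for the function $\lambda$ defined there and for tuples generic over $M$.

We first check that every nonempty finite $T\subset\langle\bar t\rangle$ is independent. Let $K\subset K'$ be transverse. Suppose that a word $w'$ takes a value $y\in K'$ at $\bar t$. The closed set $\{w'=y\}$ then contains a point generic over $K'$, so it has nonempty interior, and $y=1$ by ($\dagger$). Thus $\delta^{-1}\gamma\notin K'$ for distinct $\gamma,\delta\in T$, and $\delta^{-1}\gamma b$ is disjoint from $K'$ whenever $b\subset K'$. This is (I1). For (I2), note that $\gamma b\cap K[\bar t]=\gamma(b\cap K[\bar t])=\gamma(b\cap K)$, because $K'\cap K[\bar t]=K$.

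Let $T$ consist of the values at $\bar t$ of the initial segments of $w$, including the empty segment and $w$ itself. Apply the Gluing Lemma with all $r_\gamma=(M[c],a)$. Following $w$ letter by letter, and reading clause (2) of that lemma backwards at the inverse letters, we obtain
\[
\beta(A)=w(\lambda_1,\dots,\lambda_k)\,\beta(w(\bar t)^{-1}A).
\]
Both $A$ and $w(\bar t)^{-1}A$ satisfy $p$. If $w(\lambda_1,\dots,\lambda_k)=1$, they are equal by Lemma~\ref{lem:beta}(3). As $A$ has trivial stabilizer, $w(\bar t)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
By Proposition~\ref{prop:subquotient} and Corollary~\ref{cor:variety}, we only have to show that $E_G\leq_BE_H$ implies $G\preceq H$. Take $\lambda$ as in Proposition~\ref{prop:laws}. If $w$ is not a law of $G$, then $w(\bar t)\neq1$ on a dense open set. So $w(\lambda(u_1),\dots,\lambda(u_k))\neq1$ for comeager many $\bar u\in(G\times Z)^k$. By Fact~\ref{fact:myc} there is a Cantor set $P\subset G\times Z$ such that this holds for all such words and all injective tuples from $P$. If $\iota\colon G\to P$ is any Borel injection, then $\phi=\lambda\circ\iota$ satisfies \eqref{eq:subquotient}.
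\end{proof}

\begin{remark}
A value taken by a word on a nonempty open set has an open centralizer, so it lies in a countable normal subgroup. Hence ($\dagger$) also holds in every Polish group $G$ without nontrivial countable normal subgroups. For such $G$, Proposition~\ref{prop:laws} shows that if $E_G\leq_BE_H$, then every law of $H$ holds on a dense set of tuples from $G$, and so is a law of $G$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
Assign $\jump$ to the trivial variety. For any other variety $\mathfrak V$, let $K$ be its free group of countably infinite rank, with the discrete topology, and put $E_{\mathfrak V}=E_{K^\N}$. The group $K^\N$ has global laws and generates $\mathfrak V$. The first sentence of the theorem now follows from Theorem~\ref{thm:laws} and Corollary~\ref{cor:strict}. The group $\R$ generates the abelian variety, so Proposition~\ref{prop:argp} identifies its degree. For the variety of all groups, use Lemma~\ref{lem:freeset} and Proposition~\ref{prop:top}.
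\end{proof}

A connected Lie group which is not solvable contains a nonabelian free group \cite{Eps71}, so it generates the variety of all groups. This justifies the statement about Lie groups in the introduction. The top degree can in fact be recognized among all Polish groups.

\begin{cor}
A Polish group $H$ satisfies $E_H\sim_B\Top$ if and only if it contains a free Cantor set.
\end{cor}

\begin{proof}
One direction is Proposition~\ref{prop:top}. If $E_H\sim_B\Top$, then $E_{\SO(3)}\leq_BE_H$, so some Borel $\phi\colon\SO(3)\to H$ satisfies \eqref{eq:subquotient}. The image under $\phi$ of a free Cantor subset of $\SO(3)$ is an uncountable Borel set of free generators, and it contains a Cantor set.
\end{proof}

\subsection{Congruence in Euclidean space}

Let $C_n$ be the congruence relation of Theorem~\ref{thm:congruence}. Subsets of Euclidean space are congruent exactly when they are isometric, so $C_n\leq_BC_{n+1}$. The proof of Proposition~\ref{prop:upper} gives $C_n\leq_B\Top$. Here a frame of $A$ is an ordered affine basis of its affine span taken from $A$, and $A/\mathbf u$ is $A$ written in the coordinates obtained from $\mathbf u$ by the Gram--Schmidt process.

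\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
For $A\subset\R^2$, consider the pairs $(g,g^{-1}y)$ where $y\in A$ and $g\in\Isom(\R^2)$ maps both the origin and some point of the positive horizontal axis into $A$. They form a nonempty countable labeled subset of $\Isom(\R^2)$, which depends on $A$ equivariantly and injectively. By Lemma~\ref{lem:labels}(2), $C_2\leq_BE_H$ for the solvable group $H=\Isom(\R^2)\times\R$. Theorem~\ref{thm:laws} gives $E_{\SO(3)}\not\leq_BE_H$, so $\Top\not\leq_BC_2$.

It remains to show that $\Top\leq_BC_3$. Let $G$ be the connected Lie group of orientation preserving isometries of $\R^3$. Fix a set $\tau$ of four non-coplanar points whose six mutual distances are distinct, and let $D$ consist of these distances and $0$. For a nonempty reduced word $w$ and $u,v\in\tau$, the function $\bar t\mapsto\|w(\bar t)u-v\|^2$ is real analytic on $G^k$. It is unbounded: choose rotations with $w(\bar t)\neq1$, and conjugate them by long translations orthogonal to the axis of $w(\bar t)$. So its level sets are nowhere dense. By Fact~\ref{fact:myc} there is a free Cantor set $P\subset G$ such that
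\[
\|\gamma u-v\|\notin D\qquad\text{for all }u,v\in\tau\text{ and }1\neq\gamma\in\langle P\rangle.
\]
Send $A\subset\langle P\rangle$ to $A\tau=\bigcup_{\gamma\in A}\gamma\tau$. Translates go to congruent sets. The only congruent copies of $\tau$ inside $A\tau$ are the sets $\gamma\tau$ with $\gamma\in A$, and no nontrivial isometry preserves $\tau$. So an isometry $g$ with $gA\tau=B\tau$ satisfies $gA=B$, and then $g\in\langle P\rangle$. Thus $E_{\langle P\rangle}\leq_BC_3$, and Proposition~\ref{prop:top} completes the proof.
\end{proof}

We do not know how far the hypothesis on $G$ in Theorem~\ref{thm:laws} can be relaxed.

\begin{question}
Let $G$ and $H$ be Polish groups, where $G$ has no nontrivial countable normal subgroup. Does $E_G\leq_BE_H$ imply $G\preceq H$?
\end{question}

\end{document}
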